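\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Theorem1}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Twisted group ring isomorphism problem for groups of order $p^4$]{Twisted group ring isomorphism problem for groups of order $p^4$: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margolis and Schnabel showed that two groups of order $p^4$ can have the same twisted group algebras over $\Q$ but not over another field of characteristic different from $p$. We give a short elementary proof of their theorem which treats all the groups and all odd primes at once. One of its four assertions, concerning two groups of order $81$, turns out to be false over some fields. We prove the other three in full and determine exactly the fields over which the remaining one holds.
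\end{abstract}

\maketitle

\section{Introduction}

In \cite{MS1} Margolis and Schnabel asked how much of a finite group $G$ can be recovered from the collection of all its twisted group algebras over a field $F$. For a normalized cocycle $\alpha\in Z^2(G,F^*)$, the twisted group algebra $F^\alpha G$ has an $F$-basis $\{u_g\}_{g\in G}$ with $u_gu_h=\alpha(g,h)u_{gh}$. Its isomorphism type is determined by the class $[\alpha]\in H^2(G,F^*)$.

\begin{definition}
Two finite groups satisfy $G\sim_F H$ if some group isomorphism $\psi\colon H^2(G,F^*)\to H^2(H,F^*)$ has the property that $F^\alpha G\cong F^{\psi(\alpha)}H$ for every $[\alpha]$.
\end{definition}

The twisted group ring isomorphism problem (TGRIP) asks for the classes of this relation. Over $\C$ it was solved for groups of order $p^4$ in \cite{MS1}, and for further $p$-groups in \cite{KKS,HKS,HS}. Other fields were considered in \cite{MS2,MS3}. The rational group algebra of $G$ determines all its semisimple group algebras, and this suggests the following question from \cite{MS3}.

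\begin{question}\label{que}
Can $G\sim_\Q H$ hold while $G\not\sim_F H$ for some field $F$ whose characteristic does not divide $|G|$?
\end{question}

The main result of \cite{MS3}, its Theorem 2, answers this by solving the (TGRIP) for certain groups of order $p^4$. We prove it in the following form.

\begin{Theorem1}
Let $p$ be an odd prime and $F$ a field with $\operatorname{char}F\neq p$. Write $G_k$ for the group of order $p^4$ with number $k$ in the Small Groups Library, as presented in \cite[\S 6.3]{MS3}.
\begin{itemize}
\item[(a)] For $p=3$:
\begin{itemize}
\item[(i)] $G_8\sim_F G_{10}$ if and only if $F^*$ has no element of order $3$ or has an element of order $9$.
\item[(ii)] $G_8\sim_F G_9$ if and only if $F^*$ has no element of order $3$.
\end{itemize}
\item[(b)] For $p>3$:
\begin{itemize}
\item[(i)] $G_9\sim_F G_{10}$.
\item[(ii)] $G_7\sim_F G_8$ if and only if $F^*$ has no element of order $p$.
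\end{itemize}
\end{itemize}
Hence, for every odd $p$, groups of order $p^4$ answer Question~\ref{que} affirmatively.
\end{Theorem1}

Parts (a)(ii), (b)(i) and (b)(ii) are exactly as in \cite{MS3}. Part (a)(i) is stated there with no condition on $F$, and \emph{in that form it is false}. For instance, over $\Q(\sqrt{-3})$ or $\mathbb{F}_7$ the direct sum of nine copies of $M_3(F)$ is a twisted group algebra of $G_8$ but not of $G_{10}$. Remark~\ref{rem} locates the error. The isomorphisms we construct are $F$-linear and the obstructions are invariants of rings, so Theorem 1 holds for either meaning of $\cong$.

The proof in \cite{MS3} uses the universal coefficient theorem, the Schur multipliers found by Higgs \cite{Higgs}, a criterion for commutative components from \cite{MS2}, and a decomposition theorem for inflated cocycles. It passes through the twisted group algebras of $C_p\times C_p$ and of the Heisenberg group, uses symbol algebras, and treats $p=3$ and $p>3$ separately. None of this is needed here. We put all the groups into one family $G(i,j)$, read off $H^2$ from the relations, and compute the algebras once, with $i$ and $j$ as parameters. The theorem then follows by comparing exponents.

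Some of the devices we use are borrowed. The idempotent $\varepsilon$ of Lemma~\ref{lem:matrix} and, up to conjugation, the element $Y$ of Proposition~\ref{prop:structure} occur in \cite[\S 6]{MS3}. Building cocycles by successive cyclic extensions and computing the centre as in Lemma~\ref{lem:centre} are classical methods. Schnabel \cite{Sch} used them to find the groups of order $p^4$ with a simple complex twisted group algebra.

In \S\ref{sec:prelim} we introduce the groups and two standard tools. In \S\ref{sec:H2} we compute the cohomology and in \S\ref{sec:structure} the algebras. Theorem 1 is deduced in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $p$ is an odd prime and $F$ is a field with $\operatorname{char}F\ne p$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. For an element $y$ of a commutative ring $R$ we put $R[\sqrt[p]{y}]=R[W]/(W^p-y)$, which need not be a field. Finally, let $\delta=\binom p3$. Modulo $p$ this is $1$ if $p=3$ and $0$ if $p>3$.

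\subsection{Cyclic extensions and matrix rings}

\begin{lemma}[cf.\ {\cite[\S 15.3]{Hall}}]\label{lem:cyclic}
Let $\tau$ be an automorphism of a group $N$ with $\tau^p=1$, and let $n$ be a central element of $N$ fixed by $\tau$. Then $N$ is a normal subgroup of index $p$ in a group $\langle N,T\rangle$ in which $T$ acts on $N$ as $\tau$ and $T^p=n$.
\end{lemma}

\begin{proof}
Form $N\rtimes\langle T\rangle$ with $T$ of infinite order, and factor out the central element $T^pn^{-1}$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 6.1.6]{Pas}}]\label{lem:matrix}
Let $R$ be a commutative $F$-algebra and let $\xi\in R$ satisfy $1+\xi+\dots+\xi^{p-1}=0$. Let $A$ be an $R$-algebra with basis $\{Y^kU^lC^m\}_{0\le k,l,m<p}$, where $U$ is a unit and
\[
C^p=1,\qquad C^U=\xi C,\qquad CY=YC,\qquad Y^p=y\in R.
\]
Then $A\cong M_p(R[\sqrt[p]{y}])$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\frac1p\sum_{m=0}^{p-1}C^m$, so that $C\varepsilon=\varepsilon=\varepsilon^2$ and $\varepsilon^{U^l}=\frac1p\sum_m\xi^{lm}C^m$. For $p\nmid l$ we have $\sum_m\xi^{lm}=0$. It follows that $\sum_{l=0}^{p-1}\varepsilon^{U^l}=1$, and that $\varepsilon U^l\varepsilon=0$ for $p\nmid l$. So the elements $U^{-k}\varepsilon U^l$ with $0\le k,l<p$ are a full set of matrix units, and $A\cong M_p(\varepsilon A\varepsilon)$. Since $\varepsilon Y^kU^lC^m\varepsilon=Y^k\varepsilon U^l\varepsilon$, the corner $\varepsilon A\varepsilon$ has the basis $\{Y^k\varepsilon\}_{0\le k<p}$. Thus it is $R[\sqrt[p]{y}]$.
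\end{proof}

\subsection{The groups}
For integers $i,j$, which matter only modulo $p$, let $G(i,j)$ be generated by $x,t,c,z$, with $z$ central and
\[
[x,t]=c,\quad [c,t]=z,\quad [c,x]=1,\quad c^p=z^p=1,\quad x^p=z^i,\quad t^p=z^j.
\]
This group has order $p^4$, by Lemma~\ref{lem:cyclic} applied to the abelian group $\langle x,c,z\rangle$ of order $p^3$. In the presentations of \cite[\S 6.3]{MS3} take $(x,t)=(a,b)$, except for $G_8$ with $p>3$, where we take $(x,t)=(b,a)$. This gives
\[
\begin{array}{c|cccc}
 & G_7 & G_8 & G_9 & G_{10}\\ \hline
p=3 & & G(1,0) & G(-1,0) & G(-1,1)\\
p>3 & G(0,0) & G(0,-1) & G(1,0) & G(n,0)
\end{array}
\]
where $n$ is a quadratic nonresidue modulo $p$. Call $G(i,j)$ \emph{exceptional} if $i+\delta\equiv j\equiv0 \pmod p$. The exceptional group is $G_9$ for $p=3$ and $G_7$ for $p>3$.

\section{The second cohomology group}\label{sec:H2}

Let $G=G(i,j)$ and $\alpha\in Z^2(G,F^*)$. The scalar multiples $\kappa u_g$, with $\kappa\in F^*$, form a central extension $E$ of $G$ by $F^*$. In $E$ put
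\[
X=u_x,\qquad T=u_t,\qquad C=[X,T],\qquad Z=[C,T].
\]
By the relations of $G$, the following four elements lie in $F^*$:
\[
\lambda=X^pZ^{-i},\qquad \mu=T^pZ^{-j},\qquad \omega=[C,X],\qquad \eta=[Z,T].
\]

\begin{proposition}\label{prop:H2}
These elements satisfy
\begin{gather}
Z^X=Z^C=Z,\quad C^X=\omega C,\quad Z^p=1,\quad C^p=\eta^i,\quad X^p=\lambda Z^i,\label{R1}\\
X^T=XC,\quad C^T=CZ,\quad Z^T=\eta Z,\quad T^p=\mu Z^j,\label{R2}\\
\omega^p=\eta^p=\eta^j=\eta^{i+\delta}=1.\label{R3}
\end{gather}
The map $[\alpha]\mapsto(\lambda,\mu,\omega,\eta)$ is an isomorphism from $H^2(G,F^*)$ onto the group of all quadruples in $F^*$ satisfying \eqref{R3}, with $\lambda$ and $\mu$ taken modulo $p$-th powers. In particular, $\eta=1$ unless $G$ is exceptional.
\end{proposition}

\begin{proof}
\emph{The relations.} Those in \eqref{R2}, as well as $C^X=\omega C$ and $X^p=\lambda Z^i$, hold by definition. As $z$ is central, $g\mapsto[Z,g]$ is a homomorphism $E\to F^*$, so $Z$ commutes with the commutator $C$. Conjugating $C^X=\omega C$ by $T$ gives $\omega[Z,X]CZ=\omega CZ$, so $Z$ commutes with $X$.

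The elements $C^p$ and $Z^p$ are scalars. Conjugating $C^p$ by $X$ and by $T$, and $Z^p$ by $T$, gives $\omega^p=Z^p=\eta^p=1$. As $p$ is odd, $(XC)^p=X^pC^p$. Hence conjugating $X^p=\lambda Z^i$ by $T$ gives $C^p=\eta^i$. By induction on $k$,
\begin{equation}\label{eq:conj}
X^{T^k}=XC^kZ^{\binom k2}\eta^{\binom k3},\qquad\text{and so}\qquad X^{T^p}=X\eta^{i+\delta}.
\end{equation}
Since $T^p=\mu Z^j$ commutes with $X$ and with $T$, we get $\eta^{i+\delta}=\eta^j=1$.

\emph{The map is an injective homomorphism.} Changing $\alpha$ by a coboundary rescales $X$ and $T$. This fixes $C,Z,\omega,\eta$ and multiplies $\lambda,\mu$ by $p$-th powers. Each parameter is the value at $(u_x,u_t)$ of a word which is trivial at $(x,t)$, so it is multiplicative in $\alpha$. If the quadruple is trivial, rescale so that $\lambda=\mu=1$. Then \eqref{R1} and \eqref{R2} are the relations of $G$, so $E$ splits.

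\emph{The map is surjective.} Let a quadruple satisfy \eqref{R3}. Start with the abelian extension of $F^*$ by elements $C,Z$ with $C^p=\eta^i$ and $Z^p=1$. Adjoin $X$ by Lemma~\ref{lem:cyclic}, to obtain a group $N$ with $F^*$ central of index $p^3$ and with defining relations \eqref{R1}. The elements $XC$, $CZ$, $\eta Z$ generate $N$ together with $F^*$. They satisfy \eqref{R1} in place of $X,C,Z$, since
\[
[CZ,XC]=\omega,\qquad (CZ)^p=\eta^i,\qquad (XC)^p=X^pC^p=\lambda(\eta Z)^i .
\]
So they define an automorphism $\tau$ of $N$ fixing $F^*$. By \eqref{R3}, $\tau$ fixes $\mu Z^j$. By the computation \eqref{eq:conj}, $\tau^p$ fixes $X$, hence also $C=X^{-1}\tau(X)$ and $Z=C^{-1}\tau(C)$. Lemma~\ref{lem:cyclic} now adjoins $T$ subject to \eqref{R2}. The result is a central extension of $G$ by $F^*$ with the given parameters.
\end{proof}

\section{Structure of the twisted group algebras}\label{sec:structure}

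Note that \eqref{R1} and \eqref{R2} are defining relations for the algebra $F^\alpha G$, since they reduce every word to a multiple of one of $p^4$ monomials.

\begin{lemma}\label{lem:centre}
If $\eta=1$, the centre of $F^\alpha G$ is not a field. If $\eta\neq1$ and $\omega\ne1$, the centre is $F$.
\end{lemma}

\begin{proof}
If $\eta=1$, then $\frac1p\sum_{k=0}^{p-1}Z^k$ is a central idempotent other than $0$ and $1$. Now let $\eta,\omega\neq1$, and consider a basis element $T^kX^lC^mZ^n\ne1$ with $0\le k,l,m,n<p$. Conjugate it by $Z$, $C$, $X$ or $T$, according as its first nonzero exponent is $k$, $l$, $m$ or $n$. This multiplies it by a scalar different from $1$. Conjugation by an element of $E$ permutes the lines $Fu_g$, so this basis element cannot occur in a central element.
\end{proof}

When $\eta=1$ we denote $F^\alpha G(i,j)$ by $B_{i,j}(\lambda,\mu,\omega)$. Exponents of $p$-th roots of unity are computed in $\mathbb{F}_p$.

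\begin{proposition}\label{prop:structure}
\textup{(a)} Let $R=F[\xi]/(1+\xi+\dots+\xi^{p-1})$. Then
\[
B_{i,j}(\lambda,\mu,1)\cong D(\lambda,\mu)\oplus M_p\big(R[\sqrt[p]{\lambda\xi^i}]\big),
\]
where $D(\lambda,\mu)$ does not depend on $(i,j)$ and has a nonzero commutative quotient.

\textup{(b)} If $\omega\neq1$, then
\[
B_{i,j}(\lambda,\mu,\omega)\cong\bigoplus_{s=0}^{p-1}M_p\big(F[\sqrt[p]{y_s}]\big),
\]
where $y_0=\mu$ and $y_s=\lambda\,\mu^{-s}\,\omega^{(i-\delta)/s-j}$ for $1\le s<p$.
\end{proposition}

\begin{proof}
Here $Z$ is central and $C^p=Z^p=1$, so the algebra splits along any decomposition of $F[Z]$. Suppose that $Y,U\in E$ map to generators of $G/\langle c,z\rangle\cong C_p\times C_p$. Then the $Y^kU^lC^m$ with $0\le k,l,m<p$ form a basis over $F[Z]$. So the hypothesis on the basis in Lemma~\ref{lem:matrix} will hold in each summand below.

(a) We have $F[Z]\cong F\oplus R$, with $Z\mapsto(1,\xi)$. The first summand of the algebra, $D(\lambda,\mu)$, is defined by the relations \eqref{R1} and \eqref{R2} with $Z=1$, and these do not involve $i$ or $j$. Putting also $C=1$ gives the commutative quotient $F[\sqrt[p]{\lambda}]\otimes F[\sqrt[p]{\mu}]$. For the second summand apply Lemma~\ref{lem:matrix} with $U=T$ and $Y=X$.

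(b) Now $F[Z]\cong F^p$. In the summand where $Z=1$ we have $C^X=\omega C$, $C^T=C$ and $T^p=\mu$. Lemma~\ref{lem:matrix} with $U=X$ and $Y=T$ gives the term $s=0$.

In the other summands $Z$ is one of the scalars $\xi=\omega^{1/s}$, $1\le s<p$, and $C^T=\xi C$. Take $U=T$ and $Y=T^{-s}X$. Then $C^Y=\xi^{-s}\omega C=C$ and $Y^T=YC$. Hence the conjugates $Y^{T^k}=YC^k\xi^{\binom k2}$ commute with each other. They depend only on $k$ modulo $p$, because $T^p$ is a scalar. As $s$ is prime to $p$,
\begin{equation}\label{eq:power}
X^p=(T^sY)^p=T^{sp}\prod_{k=0}^{p-1}Y^{T^{sk}}
=T^{sp}\prod_{k=0}^{p-1}YC^k\xi^{\binom k2}=T^{sp}\,Y^p\,\xi^{\delta}.
\end{equation}
So $Y^p=\lambda\xi^i(\mu\xi^j)^{-s}\xi^{-\delta}=y_s$, and Lemma~\ref{lem:matrix} applies again.
\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

In each of the four pairs $G(i,j)$, $G(i',j')$ of the theorem, either $i=i'=0$ or both $i$ and $i'$ are prime to $p$. In the second case $\xi\mapsto\xi^{i'/i}$ is an $F$-automorphism of $R$ sending $\lambda\xi^i$ to $\lambda\xi^{i'}$. So in both cases Proposition~\ref{prop:structure}(a) gives
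\begin{equation}\label{eq:omega1}
B_{i,j}(\lambda,\mu,1)\cong B_{i',j'}(\lambda,\mu,1).
\end{equation}

If $F^*$ has no element of order $p$, then $\omega=\eta=1$ for every class, by \eqref{R3}. By Proposition~\ref{prop:H2} and \eqref{eq:omega1}, the identity map on the parameters $(\lambda,\mu)$ shows that all four pairs are related. So assume from now on that $F^*$ contains an element $\zeta$ of order $p$.

\smallskip
\emph{Parts \textup{(a)(ii)} and \textup{(b)(ii)}.} In each pair exactly one group is exceptional. It has a class with $\omega=\eta=\zeta$, while every class of the other group has $\eta=1$. By Lemma~\ref{lem:centre} the groups are not related.

\smallskip
\emph{Part \textup{(b)(i)}.} Neither $G(n,0)$ nor $G(1,0)$ is exceptional, and $p$ divides $\delta$. We have
\[
B_{n,0}(\lambda,\mu,\omega)\cong B_{1,0}(\lambda,\mu,\omega^n).
\]
Indeed, for $\omega=1$ this is \eqref{eq:omega1}, and for $\omega\ne1$ both sides have $y_0=\mu$ and $y_s=\lambda\mu^{-s}\omega^{n/s}$. Thus the group isomorphism $(\lambda,\mu,\omega)\mapsto(\lambda,\mu,\omega^n)$ shows that $G_{10}\sim_FG_9$.

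\smallskip
\emph{Part \textup{(a)(i)}.} Here $p=3$ and $\delta=1$, and neither group is exceptional. For $\omega\neq1$ the triple $(y_0,y_1,y_2)$ is
\[
(\mu,\ \lambda\mu^{-1},\ \lambda\mu^{-2})\ \text{ for }G_8,\qquad
(\mu,\ \lambda\mu^{-1},\ \lambda\mu^{-2}\omega)\ \text{ for }G_{10}.
\]
If $F^*$ has an element of order $9$, then $\omega$ is a cube, so the two algebras are isomorphic. Together with \eqref{eq:omega1}, this shows that the identity map on $(\lambda,\mu,\omega)$ gives $G_8\sim_FG_{10}$.

Conversely, let $G_8\sim_FG_{10}$. The twisted group algebra $B_{1,0}(1,1,\zeta)$ of $G_8$ is a direct sum of nine copies of $M_3(F)$, so the same holds for some $B_{-1,1}(\lambda,\mu,\omega)$. This ring has no nonzero commutative quotient, so $\omega\neq1$ by Proposition~\ref{prop:structure}(a). It has nine simple components, so each $F[\sqrt[3]{y_s}]$ is a sum of three fields, and each $y_s$ is a cube. Then $\omega=y_0y_2y_1^{-1}$ is a cube, and $F^*$ has an element of order $9$.

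\smallskip
Finally, the pairs in (a)(ii) and (b)(ii) are related over $\Q$ but not over $\C$, which answers Question~\ref{que}. \qed

\begin{remark}\label{rem}
In the proof of \cite[Proposition 6.3]{MS3}, the cube of the element corresponding to $Y$ is taken to be the product of the cubes of its two factors. This omits the term $\xi^\delta$ in \eqref{eq:power}, which is trivial only for $p>3$. The term is already visible in $G(0,0)\cong C_3\wr C_3$, where $x^3=t^3=1$ but $(tx)^3=z$. It does not cancel when $G_8$ is compared with $G_{10}$, because $z=a^3$ in the first group and $z=a^{-3}$ in the second.
\end{remark}

\end{document}
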